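# Global continua of periodic vortex motions by shooting and the Brouwer degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartsch and Gebhard proved that a non-degenerate relative equilibrium of the planar $N$-vortex problem, placed at a stable critical point of the Robin function of a domain, generates a global continuum of periodic solutions. Their proof constructs an infinite-dimensional degree for $S^1$-equivariant gradient maps. We prove the full theorem, including its symmetric version, with the ordinary Brouwer degree of one shooting map in dimension $2N$. The main point is that the phase can be fixed globally by prescribing the direction of $z_1-z_2$ at time zero.

## 1. The theorem

Let $N\ge2$, let $\Gamma_1,\dots,\Gamma_N\in\mathbb R\setminus\{0\}$, and put $\Gamma=\sum_k\Gamma_k$. Let $\Omega\subset\mathbb R^2$ be a domain, let $g\in C^2(\Omega\times\Omega)$ be symmetric, and put $h(a)=g(a,a)$. Define

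$$H_0(z)=-\frac1{2\pi}\sum_{j\ne k}\Gamma_j\Gamma_k\log|z_j-z_k|,\qquad F(z)=\sum_{j,k}\Gamma_j\Gamma_k\,g(z_j,z_k).$$

On $\mathcal F_N(\Omega)=\{z\in\Omega^N:z_j\ne z_k\text{ for }j\ne k\}$ we consider

$$M\dot z=J\nabla(H_0-F)(z).\tag{1}$$

Here $(Mz)_k=\Gamma_kz_k$, and $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ acts on each component. A critical point of $h$ is *stable* if it is an isolated zero of $\nabla h$ with non-zero Brouwer index.

The circle $S^1=\mathbb R/2\pi\mathbb Z$ acts on $X=H^1(S^1,\mathbb R^{2N})$ by $\theta*u=u(\cdot+\theta)$. For $a\in\mathbb R^2$ write $\hat a=(a,\dots,a)$. Let $D=\{\hat a:a\in\mathbb R^2\}$, and let $P:X\to D$ be the orthogonal projection. It averages over time and over the $N$ components.

Fix a *symmetry* $\gamma=(\sigma,\vartheta)$. Here $\sigma$ is a permutation of the $N$ components that commutes with $M$, and $\vartheta\in\frac{2\pi}{\operatorname{ord}\sigma}\mathbb Z$. Put

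$$X^\gamma=\{u\in X:\sigma u(\cdot+\vartheta)=u\}.$$

The choice $\gamma=(\mathrm{id},0)$ gives $X^\gamma=X$.

A *$2\pi$-periodic relative equilibrium with centre of vorticity at $0$* is a solution of the planar system $M\dot z=J\nabla H_0(z)$ of the form

$$Z(t)=e^{-\omega Jt}Z(0),\qquad \omega=\pm1,\qquad \sum_k\Gamma_kZ_k=0.$$

Such a $Z\in X^\gamma$ is *$\gamma$-non-degenerate* if the solutions $w\in X^\gamma$ of

$$M\dot w=JH_0''(Z(t))w\tag{2}$$

form a space of dimension three. This space is then $D\oplus\mathbb R\dot Z$.

**Theorem** (Bartsch–Gebhard [BG, Theorems 2.1 and 2.7]). *Let $Z\in X^\gamma$ be a $\gamma$-non-degenerate relative equilibrium as above, let $a_0\in\Omega$ be a stable critical point of $h$, and let $\Gamma\neq0$. Then there is a connected $S^1$-invariant set $\mathcal C\subset(0,\infty)\times X^\gamma$ with the following properties.*

**a)** *If $(r,u)\in\mathcal C$, then $\hat a_0+ru(t/r^2)$ is a $2\pi r^2$-periodic solution of (1).*

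**b)** *There are $r_0>0$ and an $S^1$-invariant neighbourhood $\mathcal U\subset(0,r_0]\times X$ of $(0,r_0]\times S^1*Z$ such that every sequence $(r_n,u_n)\in\mathcal C\cap\mathcal U$ with $r_n\to0$ satisfies*

$$r_nPu_n\to0,\qquad \operatorname{dist}(u_n-Pu_n,\,S^1*Z)\to0.$$

**c)** *For every $r\in(0,r_0]$ there is an element $(r,u)\in\mathcal C^-:=\mathcal C\cap\mathcal U$.*

**d)** *The set $\mathcal C^+=\operatorname{clos}(\mathcal C\setminus\mathcal C^-)$ satisfies at least one of the following.*

- *(i) It is unbounded.*
- *(ii) It contains a sequence $(r_n,u_n)$ with $r_n$ bounded away from $0$ and $\hat a_0+r_nu_n(0)\to\partial\mathcal F_N(\Omega)$.*
- *(iii) It contains a sequence $(r_n,u_n)$ with $r_n\to0$ for which $r_nPu_n$ or $\operatorname{dist}(u_n-Pu_n,S^1*Z)$ is bounded away from $0$.*

**e)** *If $a_0$ is a non-degenerate critical point, there is a $C^1$ map $(0,r_0]\ni r\mapsto u^{(r)}\in X$ with $\mathcal C^-=S^1*\operatorname{Graph}(u^{(\cdot)})$.*

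In (ii), [BG] allows evaluation at a sequence of times. We have taken all these times to be $0$.

### Previous work

Bartsch and Dai [BD] found the small solutions for Thomson's polygon by variational methods. The theorem above is due to [BG]. For non-degenerate $a_0$, the local family was obtained again by Bartsch [B] and, as a case of a superposition principle, by Gebhard [G]. Gebhard and Ortega [GO] studied its stability using Poincaré sections. For $N=2$ and non-degenerate $a_0$, Féjoz and Wang [FW] obtain the local family from the return map to $\{\arg(z_1-z_2)=0\}$, with the centre of vorticity as a coordinate.

I know of no earlier proof of the global statement that avoids equivariant degree theory. The proof in [BG] starts from Rybicki's degree for $S^1$-equivariant gradient maps [R] and extends it by Galerkin approximation to a new class of operators on $X$. It computes this degree by a homotopy on domains that grow as $r\to0$, and then applies a connectivity theorem of Alexander [A]. Part e) requires a second, rescaled operator.

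### What is new

The contribution of this paper is a proof based on a single finite-dimensional $C^1$ map $G$, which serves for both the local and the global assertions. It uses no action functional, equivariant degree or infinite-dimensional degree. There are three ingredients.

1. **A global phase condition.** The configurations in which $z_1-z_2$ has a given direction form half of a hyperplane. Its edge consists of collisions, so it is closed in the phase space and a branch of solutions cannot slip off it. The orbit $Z$ crosses it exactly once, so there is no second crossing to cancel its index. We need no transversality away from $Z$.
2. **Coordinates in which $r=0$ is regular.** We rescale only the positions relative to the centre of vorticity. At $r=0$ the map $G$ is then the Cartesian product of a multiple of $\nabla h$ and a local diffeomorphism, so its index can be read off.
3. **A friction parameter.** This compensates for conservation of energy. It vanishes along the branch because the winding number of $z_1-z_2$ excludes constant solutions.

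The third device is classical; see [AY1, MFGDV]. The principle that a non-zero linking or winding number helps to continue periodic orbits globally appears in Alexander–Yorke [AY2] and Kvalheim–Bloch [KB]. The continuation theorem of [KB] is proved by generic bifurcation theory and starts from a non-degenerate orbit.

### Tools

Besides elementary topology, we use the basic existence, uniqueness and dependence theorems for ODEs, the implicit function theorem, and two standard properties of the Brouwer degree (see [L]).

- **(B1)** The index of an isolated zero is multiplicative for Cartesian products of maps. It is $\pm1$ for a local diffeomorphism.
- **(B2)** Let $Y\subset\mathbb R\times\mathbb R^m$ be open and bounded, with slices $Y_r$. Let $G:\overline Y\to\mathbb R^m$ be continuous, with no zero on $\partial Y\cap\{r\ge0\}$. Then $\deg(G(r,\cdot),Y_r,0)$ is independent of $r\ge0$. The degree on the empty set is $0$.

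## 2. The shooting map

### The symmetry

Let $q$ be the order of $\vartheta$ in $S^1$, and put $T=2\pi/q$. Since $Z\in X^\gamma$, we have $\sigma^qZ=Z$. The components of $Z$ are distinct, so $\sigma^q=\mathrm{id}$. Hence the cyclic group generated by $\gamma$ has order $q$ and has a generator $(\tau,T)$, with $\tau$ a power of $\sigma$. Thus

$$X^\gamma=\{u\in X:\tau u(\cdot+T)=u\},\qquad\tau^q=\mathrm{id}.$$

Without symmetry, $\tau=\mathrm{id}$ and $T=2\pi$.

### Coordinates

Write (1) as $B\dot z=\nabla(H_0-F)(z)$, where $B=-JM$ is skew-symmetric and invertible. Put

$$V=\Big\{v\in\mathbb R^{2N}:\sum_k\Gamma_kv_k=0\Big\}.$$

Since $\Gamma\ne0$, we have $\mathbb R^{2N}=D\oplus V$. Moreover $BV\perp D$ and $BD\perp V$.

Let $A:V\to V$ be $B$ followed by the orthogonal projection onto $V$. It is skew-symmetric. It is also invertible, because $Av=0$ makes $Bv$ orthogonal to both $V$ and $D$. Hence $A+\lambda$ is invertible for every real $\lambda$.

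The function

$$E(r,a,v)=H_0(v)-F(\hat a+rv)$$

is $C^2$ on the open set

$$\mathcal O=\{(r,a,v)\in\mathbb R\times\mathbb R^2\times V:\ v\in\mathcal F_N(\mathbb R^2),\ \hat a+rv\in\Omega^N\}.$$

For $r>0$ substitute $z(r^2t)=\hat a(t)+rv(t)$ with $v(t)\in V$. Since $\nabla H_0(\hat a+rv)=r^{-1}\nabla H_0(v)$, equation (1) becomes

$$B\big(\dot{\hat a}+r\dot v\big)=r\nabla H_0(v)-r^2\nabla F(\hat a+rv).$$

Take scalar products with vectors of $D$ and of $V$, and use $\nabla H_0\perp D$. This shows that (1) is equivalent to the case $\lambda=0$ of

$$\dot a=\frac{r^2}{\Gamma}J\nabla_aE,\qquad (A+\lambda)\dot v=\nabla_vE,\tag{3}$$

where $\nabla_v$ is the gradient in $V$.

We consider (3) on $\mathcal O$ for all real $r$ and $\lambda$. It is a $C^1$ system, invariant under $v\mapsto\tau v$. Since $J$ and $A$ are skew-symmetric, its solutions satisfy

$$\frac{d}{dt}E(r,a,v)=\lambda|\dot v|^2.\tag{4}$$

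### The phase condition

Let

$$\Sigma=\{v\in V\cap\mathcal F_N(\mathbb R^2):\ v_1-v_2\text{ is a positive multiple of }Z_1(0)-Z_2(0)\}.$$

This set has two properties.

- **(Σ1)** $\Sigma$ is closed in $\mathcal F_N(\mathbb R^2)$, because $v_1-v_2$ cannot vanish there.
- **(Σ2)** $\Sigma$ is an open subset of a hyperplane of $V$. The orbit $Z$ meets it only at $t\equiv0\pmod{2\pi}$, and does so transversally, because $Z_1-Z_2$ rotates with angular velocity $\omega=\pm1$.

### The map

For $p=(r,\alpha,\xi,\lambda)$ with $(r,\alpha,\xi)\in\mathcal O$ and $\xi\in\Sigma$, let $(a^p,v^p)$ be the maximal solution of (3) with initial value $(\alpha,\xi)$. Let $W$ be the set of $p$ for which it exists on $[0,2\pi]$.

The set $W$ is open in $\mathbb R\times\mathbb R^2\times\Sigma\times\mathbb R$. The solution is $C^1$ in $(t,p)$, and by (3) so is its time derivative. Hence $p\mapsto(a^p,v^p)$ is a $C^1$ map from $W$ to $C^1([0,2\pi],\mathbb R^2\times V)$. Define the $C^1$ map

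$$G:W\to\mathbb R^2\times V,\qquad G(p)=\left(\int_0^T\nabla_aE(r,a^p,v^p)\,dt,\ \ \tau v^p(T)-\xi\right).$$

For fixed $r$, both the domain and the target have dimension $2N$.

**Lemma 1.** *If $G(p)=0$, then $(a^p,v^p)$ exists for all time, $a^p$ is $T$-periodic, and $v^p\in X^\gamma$. If moreover $v^p$ is not constant, then $\lambda=0$.*

*Proof.* By (3), $G(p)=0$ gives $a^p(T)=\alpha$ and $\tau v^p(T)=\xi$. By uniqueness, the solutions $(a^p(\cdot+T),\tau v^p(\cdot+T))$ and $(a^p,v^p)$ coincide. So the solution is global, and it is $2\pi$-periodic since $\tau^q=\mathrm{id}$. Integrating (4) gives $\lambda\int_0^{2\pi}|\dot v^p|^2dt=0$. ∎

**Lemma 2.** *The point $p_0=(0,a_0,Z(0),0)$ is an isolated zero of $G|_{r=0}$ with non-zero index. If $a_0$ is non-degenerate, the derivative of $G|_{r=0}$ at $p_0$ is invertible.*

*Proof.* We have $E(0,a,v)=H_0(v)-\Gamma^2h(a)$. So for $r=0$ the function $a^p$ is constant, $v^p$ does not depend on $\alpha$, and

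$$G(0,\alpha,\xi,\lambda)=\big(-T\Gamma^2\nabla h(\alpha),\ R(\xi,\lambda)\big),\qquad R(\xi,\lambda)=\tau v^p(T)-\xi.$$

For $r=\lambda=0$ the equation for $v$ is the planar system restricted to $V$, because $B\dot v-\nabla H_0(v)$ is automatically orthogonal to $D$. Hence $v^{p_0}=Z$ and $R(Z(0),0)=0$. By (B1), it suffices to show that $R'(Z(0),0)$ is injective.

Let $(\eta,\mu)$ lie in its kernel, with $\eta$ tangent to $\Sigma$. By (4) and the $\tau$-invariance of $H_0$,

$$H_0\big(\xi+R(\xi,\lambda)\big)-H_0(\xi)=\lambda\int_0^T|\dot v^p|^2dt.$$

Differentiating at $(Z(0),0)$ in the direction $(\eta,\mu)$ gives $0=\mu\int_0^T|\dot Z|^2dt$. So $\mu=0$.

The solution $w$ of (2) with $w(0)=\eta$ therefore satisfies $\tau w(T)=w(0)$. Since $Z\in X^\gamma$, the function $\tau w(\cdot+T)$ also solves (2), so it equals $w$. Thus $w\in X^\gamma$, and non-degeneracy gives $w\in D\oplus\mathbb R\dot Z$. As $\eta$ and $\dot Z(0)$ lie in $V$, it follows that $\eta\in\mathbb R\dot Z(0)$. By the transversality in (Σ2), $\eta=0$. ∎

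## 3. Continuation

The next lemma is a form of the Leray–Schauder continuation principle [LS], combined with a connectivity argument of the type in [A]. We include the proof for completeness.

**Lemma 3.** *Let $W\subset\mathbb R\times\mathbb R^m$ be open, with first coordinate $r$, and let $G:W\to\mathbb R^m$ be continuous. Let $p_0$ be an isolated zero of $G|_{r=0}$ with non-zero index, and put*

$$S=\{p\in W:G(p)=0,\ r>0\}\cup\{p_0\}.$$

*Then there is a connected set $K\subset S\setminus\{p_0\}$ that contains a sequence converging to $p_0$ and a sequence with no accumulation point in $S$.*

*Proof.* Delete from $W$ the other zeros with $r=0$, which form a relatively closed set. Then $S=G^{-1}(0)\cap\{r\ge0\}$ is closed in $W$, so its one-point compactification $S^*=S\cup\{\infty\}$ is compact and metrizable. Call a closed set $L\subset S^*$ containing $p_0$ and $\infty$ a *link* if it cannot be split into two disjoint closed sets, one containing $p_0$ and the other $\infty$.

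The space $S^*$ is a link. Otherwise $p_0$ lies in a compact, relatively open subset $L$ of $S$. A small bounded open neighbourhood $Y$ of $L$ then satisfies $\overline Y\subset W$ and $\overline Y\cap S=L$. The degree $\deg(G(r,\cdot),Y_r,0)$ is non-zero for $r=0$ and zero for large $r$, contradicting (B2).

The intersection of a chain of links is a link. Indeed, if it splits, choose disjoint open neighbourhoods of the two parts. By compactness their union contains a member of the chain, which then splits as well.

By Zorn's lemma there is a minimal link $L$. Put $K=L\setminus\{p_0,\infty\}$. Neither $p_0$ nor $\infty$ is isolated in a link, which gives the two sequences.

Suppose $K$ is the disjoint union of non-empty relatively closed sets $K_1,K_2$. Each $K_i\cup\{p_0,\infty\}$ is a proper closed subset of $L$, so it splits into disjoint closed sets $L_i\ni p_0$ and $L_i'\ni\infty$. Then $L_1\cup L_2$ and $L_1'\cup L_2'$ split $L$, a contradiction. So $K$ is connected. ∎

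## 4. Proof of the theorem

By Lemma 2, we may apply Lemma 3 to the shooting map. Let $S$ and $K$ be the resulting sets.

### The continuum and part a)

For $p\in S$, the curve $v^p_1-v^p_2$ is a loop in $\mathbb R^2\setminus\{0\}$ by Lemma 1. Its winding number depends continuously on $p$ and equals $\omega$ at $p_0$. Since $K\cup\{p_0\}$ is connected, it equals $\omega$ on $K$. So $v^p$ is not constant, and Lemma 1 gives

$$\lambda=0\quad\text{on }K.$$

For $p\in K$ put

$$u^p=\frac{\hat a^p-\hat a_0}{r}+v^p\in X^\gamma,$$

and define

$$\mathcal C=\{(r,\theta*u^p):\ p=(r,\alpha,\xi,0)\in K,\ \theta\in S^1\}.$$

This set is $S^1$-invariant. It is connected, being a continuous image of $S^1\times K$. Since $\hat a_0+ru^p=\hat a^p+rv^p$, the equivalence of (1) and (3) gives a).

### The neighbourhood and part b)

The function

$$d(r,u)=r\|Pu\|+\operatorname{dist}(u-Pu,\ S^1*Z)$$

is continuous and $S^1$-invariant on $(0,\infty)\times X$. It vanishes when $u\in S^1*Z$, because $PZ=0$. For $p\in K$ write $d(p)=d(r,u^p)$.

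**Lemma 4.** *Let $p_n=(r_n,\alpha_n,\xi_n,0)\in K$ with $r_n\to0$. Then $p_n\to p_0$ if and only if $d(p_n)\to0$.*

*Proof.* Write $a^n,v^n,u^n$ for $a^{p_n},v^{p_n},u^{p_n}$.

Suppose $p_n\to p_0$. Then $(a^n,v^n)\to(a_0,Z)$ in $C^1$, and $\dot a^n=O(r_n^2)$ by (3). If $m_n$ is the time average of $a^n$, then $a^n-m_n=O(r_n^2)$ in $C^1$. Hence

$$r_nPu^n=\hat m_n-\hat a_0+r_nPv^n\to0,\qquad u^n-Pu^n=\frac{\hat a^n-\hat m_n}{r_n}+v^n-Pv^n\to Z.$$

Conversely, suppose $d(p_n)\to0$. Then $r_nu^n\to0$ in $X$, hence uniformly. In the splitting $D\oplus V$, the $D$-component of $r_nu^n(0)$ is $\hat\alpha_n-\hat a_0$. So $\alpha_n\to a_0$.

Every subsequence has a further subsequence along which $u^n-Pu^n\to\theta*Z$ for some $\theta$. Taking $V$-components at $t=0$ gives $\xi_n\to Z(\theta)$. By (Σ1) we have $Z(\theta)\in\Sigma$, so $\theta=0$ by (Σ2). Thus $p_n\to p_0$. ∎

Choose a compact neighbourhood $Q\subset W$ of $p_0$ in which $p_0$ is the only zero of $G$ with $r=0$. Then $Q\cap S$ is compact. If $a_0$ is non-degenerate, take $Q$ so small that all zeros of $G$ in $Q$ lie on one $C^1$ curve $r\mapsto p(r)$. This is possible by Lemma 2 and the implicit function theorem.

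By Lemma 4 there is $\varepsilon>0$ such that

$$p\in K,\quad r\le\varepsilon,\quad d(p)\le\varepsilon\quad\Longrightarrow\quad p\in Q.\tag{5}$$

By compactness, zeros in $Q$ with $r\to0$ converge to $p_0$. So (5) and Lemma 4 give

$$p_n\in K,\quad r_n\to0,\quad d(p_n)\le\varepsilon\quad\Longrightarrow\quad d(p_n)\to0.\tag{6}$$

In particular, there is $r_0\in(0,\varepsilon]$ such that no $p\in K$ with $r\le r_0$ has $d(p)=\varepsilon$. Put

$$\mathcal U=\{(r,u)\in(0,r_0]\times X:\ d(r,u)<\varepsilon\}.$$

This is a relatively open, invariant neighbourhood of $(0,r_0]\times S^1*Z$, and (6) proves b).

### Part c)

Fix $s\in(0,r_0]$. The set $\{p\in K:r<s,\ d(p)<\varepsilon\}$ is open in $K$. It is non-empty by Lemma 4, since $K$ accumulates at $p_0$. By (5) it lies in the compact set $Q\cap S$, so by Lemma 3 it is not all of $K$.

As $K$ is connected, this set has a boundary point $p\in K$. The choice of $r_0$ excludes $d(p)=\varepsilon$. Hence $r=s$ and $d(p)<\varepsilon$, that is, $(s,u^p)\in\mathcal C^-$.

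### Part d)

Take $p_n\in K$ with no accumulation point in $S$, and write $a^n,v^n,u^n$ as before. After dropping finitely many terms, $p_n\notin Q$. By (5), $(r_n,\theta*u^n)\in\mathcal C\setminus\mathcal C^-$ for all $\theta$. Assume that (i) fails. Then $(r_n,u^n)$ is bounded, and we may assume $r_n\to r_*\ge0$.

Suppose $r_*=0$. By (5), $d(p_n)>\varepsilon$ for large $n$. One of the two summands of $d$ exceeds $\varepsilon/2$ along a subsequence, which is (iii).

Suppose $r_*>0$. The curves

$$z^n=\hat a_0+r_nu^n=\hat a^n+r_nv^n$$

are uniformly bounded. We claim that they do not all lie in one compact subset of $\mathcal F_N(\Omega)$.

If they did, all points $(r_n,a^n(t),v^n(t))$ would lie in one compact subset of $\mathcal O$. A subsequence of $p_n$ would converge to some $p=(r_*,\alpha,\xi,0)$, with $\xi\in\Sigma$ by (Σ1). By continuous dependence, the solution starting from $p$ would stay in the same compact set, and so would exist for all time. Then $p\in W$ and $G(p)=0$, so $p\in S$. This contradicts the choice of $p_n$.

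Hence there are $\theta_n$ such that a subsequence of $z^n(\theta_n)$ converges to a point of $\partial\mathcal F_N(\Omega)$. Along this subsequence, $(r_n,\theta_n*u^n)$ satisfies (ii).

### Part e)

Let $a_0$ be non-degenerate and let $r\in(0,r_0]$. By c), there is $p\in K$ with first coordinate $r$ and $d(p)<\varepsilon$. By (5) and the choice of $Q$, every such $p$ equals $p(r)$. Hence

$$\mathcal C^-=S^1*\operatorname{Graph}(u^{(\cdot)}),\qquad u^{(r)}=u^{p(r)}.$$

The map $r\mapsto u^{(r)}$ is $C^1$ into $C^1([0,2\pi],\mathbb R^{2N})$ and takes values in $X$, so it is $C^1$ into $X$. This completes the proof of the theorem. ∎

**Remark.** The special form of $F$ was used only through $F\in C^2(\Omega^N)$, $F\circ\sigma=F$ and $F(\hat a)=\Gamma^2h(a)$. The proof therefore applies unchanged to every $\sigma$-invariant $F\in C^2(\Omega^N)$, with $h(a):=\Gamma^{-2}F(\hat a)$.
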